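\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ep}{\epsilon}

\title{A short proof of survival and extinction \\ for the patch model with sexual reproduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
 We consider the contact process with sexual reproduction on a line of patches of capacity~$N$.
 Foxall and Lanchier proved that, for~$N$ large, this process survives if its mean-field equations exhibit expansion and dies out if they exhibit retreat.
 We give a short proof of both statements under the same assumptions.
 One second moment estimate replaces the duality theory of the original proof.
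 For extinction, we show that the expected population size, with weight~$e^x$ at patch~$x$, is at least halved over a time that depends neither on~$N$ nor on the initial configuration.
 No block construction is needed for this part, and the convergence to the empty configuration is obtained almost surely.
\end{abstract}


\section{Introduction}
\label{sec:intro}

When reproduction requires two parents, the birth rate per individual vanishes with the density, so a sparse population declines.
This is an instance of the strong Allee effect.
Spatial models with this mechanism were studied by Noble~\cite{noble} and by Durrett and Neuhauser~\cite{DN} under rapid stirring, and by Neuhauser~\cite{neuhauser} and by Bessonov and Durrett~\cite{BD} under long range dispersal.
In these regimes the density is close to the solution of a deterministic equation, and survival follows from a block construction when this solution spreads.
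Extinction is more delicate, because the approximation shows that the density becomes small, not that it becomes zero.
For voter model perturbations, for instance, Cox, Durrett and Perkins~\cite{CDP} remove the last individuals over a logarithmically long time and then use a modified block construction.

The patch model was introduced by Lanchier~\cite{lanchier}, who used martingale estimates to prove survival under explicit conditions on the birth rates.
Foxall and Lanchier~\cite{FL} then identified two properties of the mean-field equations, expansion and retreat, that imply survival and extinction respectively when the patch size~$N$ is large.
Their proof is the only one we know of.
It compares the process with the equations by constructing a dual process for each and coupling the two duals.
For extinction, it also needs space-time blocks of size~$\log N$, error bounds that are uniform over these blocks, two comparisons with branching processes, a percolation argument that produces a growing vacant zone, and a restart argument.

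The proof given here is built instead on the weighted density
\begin{equation}
\label{eq:W}
  W (v) \ := \ \sum_{x \in \Z} e^x \,v_x \quad \hbox{for} \quad v \in [0, 1]^{\Z}.
\end{equation}
Under retreat, we show that the expected value of~$W$ contracts over one fixed time step.
The reason a fixed time suffices is that a translation multiplies~$W$ by a constant.
Every configuration of finite weight, be it a full half-line or a single individual, can thus be normalized to lie below the one profile~$\min (1, e^{-x})$, and only one solution of the mean-field equations has to be understood.
Since the stochastic error is also proportional to~$W$, the passage from low density to zero density needs no separate treatment.
The same error estimate gives survival through the usual block construction.

Several of the ingredients are borrowed.
The error estimate is a weighted form of Kurtz's law of large numbers~\cite{kurtz}.
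Tribe~\cite{tribe} used the continuum analog of~$\log W$ to locate the front of the KPP equation with noise, and exponential weights are a standard way to prove local extinction of the contact process on trees~\cite{pemantle, liggett99}.
Iterating the comparison of a monotone profile with its translate is a technique of Weinberger~\cite{weinberger} that also appears in~\cite{FL}, as does the observation that deaths dominate births at low density.
Splitting a population at an empty interval is in the spirit of the edge arguments for the contact process~\cite[Chapter~VI]{liggett85}.
What we believe to be new is the contraction estimate, Proposition~\ref{prop:contraction}, and its use to prove extinction.


\section{Model description and main results}
\label{sec:results}

Fix birth rates~$a, b \geq 0$ and an integer dispersal range~$M \geq 1$, and set
$$ p (x, y) \ := \ a \,\ind (x = y) + \frac{b}{2M} \,\ind (0 < |x - y| \leq M) \qquad \hbox{and} \qquad r \ := \ a + b \ = \ \sum_y \,p (x, y). $$
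Every patch~$x \in \Z$ has~$N \geq 2$ locations, of which~$\xi_t (x)$ are occupied at time~$t$.
An occupied location is vacated at rate one, and an empty location in patch~$x$ is filled at rate
$$ \sum_y \ p (x, y) \ \frac{\xi_t (y) \,(\xi_t (y) - 1)}{N (N - 1)}. $$
This defines an attractive spin system with finite range, called the microscopic representation in~\cite{FL}.
The counts~$\xi_t$ form a Markov process of their own.
The \emph{occupation density}~$U_x (t) := \xi_t (x) / N$ decreases by~$1/N$ at rate~$N U_x$ and increases by~$1/N$ at rate~$N \beta_x (U)$, where
\begin{equation}
\label{eq:beta}
  \beta_x (U) \ := \ (1 - U_x) \ \sum_y \ p (x, y) \,\bigg(U_y^2 - \frac{U_y \,(1 - U_y)}{N - 1} \bigg).
\end{equation}

\noindent{\bf The mean-field equations} --
Letting~$N \to \infty$ in the drift of~$U$ leads to
\begin{equation}
\label{eq:mf}
  u_x' \ = \ F_x (u) \ := \ (1 - u_x) \ \sum_y \ p (x, y) \,u_y^2 - u_x \quad \hbox{for} \quad x \in \Z.
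\end{equation}
Elements of~$[0, 1]^{\Z}$ are called \emph{profiles}, and~$\phi_t v$ denotes the solution at time~$t$ starting from the profile~$v$.
We identify a number~$s \in [0, 1]$ with the constant profile, which evolves according to~$s' = r s^2 (1 - s) - s$.
If~$r < 4$ then~$\phi_t s$ decreases to zero for every~$s$.
If~$r \geq 4$, let
$$ u_{\pm} \ := \ 1/2 \pm (1/4 - 1/r)^{1/2}. $$
Then~$\phi_t s$ decreases to zero when~$s < u_-$ and decreases to~$u_+$ when~$s > u_+$.
The two conditions of~\cite{FL} are the following.
\begin{itemize}
 \item {\bf Expansion} means that~$r > 4$ and that, for some~$\bar u \in (u_-, u_+)$ and~$t_0 > 0$,
  $$ (\phi_{t_0} \psi)_1 = \bar u \quad \hbox{where} \quad \psi_x := \bar u \,\ind (x \leq 0). $$
 \item {\bf Retreat} means that either~$r < 4$, or~$r \geq 4$ and, for some~$u_* \in (0, u_-)$, $u^* \in (u_+, 1]$ and~$t_0 > 0$,
  $$ (\phi_{t_0} \chi)_{-1} = u_* \quad \hbox{where} \quad \chi_x := u^* \,\ind (x < 0) + u_* \,\ind (x \geq 0). $$
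\end{itemize}

\noindent{\bf The stochastic process} --
Write~$\0$ for the empty configuration, and call a distribution nontrivial if it is not the point mass at~$\0$.
The main result of~\cite{FL} consists of the next two statements, which are Theorems~3 and~4 there.
The second one is stated in~\cite{FL} with convergence in distribution.

\begin{theorem}
\label{th:expansion}
 Under expansion, a nontrivial stationary distribution exists for every sufficiently large~$N$.
 Moreover, for some~$L$ that does not depend on~$N$,
 $$ \lim_{N \to \infty} P \,(\xi_t = \0 \ \hbox{for some} \ t > 0 \mid \xi_0 = N \ \hbox{on} \ [-L, L]) \ = \ 0. $$
\end{theorem}

\begin{theorem}
\label{th:retreat}
 Under retreat, there is~$N_0$ such that, for all~$N \geq N_0$ and every initial configuration, almost surely each patch is empty from some time on.
 In particular, the law of~$\xi_t$ tends weakly to the point mass at~$\0$.
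\end{theorem}

No result of~\cite{FL} is used.
We quote two textbook facts, both for Theorem~\ref{th:expansion} only: oriented percolation with finite range of dependence percolates at high density, and attractive spin systems have an upper invariant measure.

Section~\ref{sec:mf} extracts from expansion and from retreat the one consequence of each that we need.
Section~\ref{sec:density} contains the second moment estimate.
Theorem~\ref{th:expansion} is proved in Section~\ref{sec:expansion} and Theorem~\ref{th:retreat} in Section~\ref{sec:retreat}.


\section{Properties of the mean-field equations}
\label{sec:mf}

For~$\Lambda \subset \Z$, the \emph{restriction to~$\Lambda$} of the process or of the equations is obtained by suppressing births onto patches outside~$\Lambda$, that is, by replacing~$p (x, y)$ with~$\ind_{\Lambda} (x) \,p (x, y)$.
We write~$\phi_t^{\Lambda}$ for the restricted flow, so that~$\phi_t = \phi_t^{\Z}$.
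Inequalities and limits of profiles are understood coordinatewise.
We start with the standard comparison and continuity properties.

\begin{lemma}
\label{lem:flow}
 From each profile, the restricted equations have a unique solution in~$[0, 1]^{\Z}$.
 \begin{enumerate}
  \item[(a)] If~$v \leq w$ and~$\Lambda \subset \Lambda'$ then~$\phi_t^{\Lambda'} w - \phi_t^{\Lambda} v \geq e^{- (1 + r) t} \,(w - v)$.
  \item[(b)] If~$v^n \to v$ and~$\ind_{\Lambda_n} \to 1$ then, for each~$x$, $(\phi_t^{\Lambda_n} v^n)_x \to (\phi_t v)_x$ uniformly for bounded~$t$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 Let~$B_x (u) := \ind_{\Lambda} (x) \sum_y p (x, y) \,u_y^2$ and~$G_x (u) := B_x (u)(1 - u_x) + r u_x$.
 The equations read
 \begin{equation}
 \label{eq:integral}
   u (t) \ = \ e^{- (1 + r) t} \,u (0) + \int_0^t e^{- (1 + r)(t - s)} \,G (u (s)) \,ds.
 \end{equation}
 The function~$(B, s) \mapsto B (1 - s) + rs$ maps~$[0, r] \times [0, 1]$ to~$[0, r]$ and is nondecreasing in both variables.
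 So~$G$ takes values in~$[0, r]^{\Z}$ and is nondecreasing in~$u$ and in~$\Lambda$.
 It is also Lipschitz for the supremum norm.
 The Picard iterates of~\eqref{eq:integral} therefore stay in~$[0, 1]^{\Z}$, converge to the unique solution, and are nondecreasing in~$u (0)$ and~$\Lambda$.
 Hence the two solutions in~(a) are ordered, and subtracting their equations~\eqref{eq:integral} gives~(a).

 In~(b), all coordinates are~$(1 + r)$-Lipschitz in time.
 By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence along which each coordinate converges uniformly for bounded~$t$.
 As~$G_x$ involves finitely many coordinates, the limit solves~\eqref{eq:integral} with~$\Lambda = \Z$ and~$u (0) = v$, so it equals~$\phi_t v$.
\end{proof}

By uniqueness, the flow~$\phi_t$ commutes with the reflection~$x \mapsto -x$ and with the shift~$(\sigma v)_x := v_{x - 1}$.
The same is true of~$\phi_t^{\Lambda}$ when~$\Lambda$ is moved accordingly.
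A profile~$v$ is nonincreasing in~$x$ exactly when~$\sigma v \geq v$, so by~(a) this property is preserved by~$\phi_t$.

\begin{lemma}
\label{lem:expansion}
 Under expansion, there are an integer~$L \geq 1$ and~$T, \delta > 0$ such that
 $$ \phi_T^{[-2L, 2L]} \,(\bar u \,\ind_{[-L, L]}) \ \geq \ (\bar u + \delta) \,\ind_{[-L - 1, L + 1]}. $$
\end{lemma}

\begin{proof}
 The profile~$v := \phi_{t_0} \psi$ is nonincreasing and~$v_1 = \bar u$, so~$v \geq \sigma \psi$.
 Since~$\sigma \psi \geq \psi$ with strict inequality at~$x = 1$, Lemma~\ref{lem:flow}(a) gives~$v_0 > v_1$.
 Therefore, with~$T := 2 t_0$,
 $$ (\phi_T \psi)_1 \ = \ (\phi_{t_0} v)_1 \ \geq \ (\phi_{t_0} \sigma \psi)_1 \ = \ v_0 \ > \ \bar u. $$
 By Lemma~\ref{lem:flow}(b), there are~$L \geq 1$ and~$\delta > 0$ such that
 $$ \big(\phi_T^{[-L, L]} \,(\bar u \,\ind_{[1 - L, 0]}) \big)_1 \ \geq \ \bar u + \delta. $$
 For~$0 \leq x \leq L + 1$, translation by~$x - 1$ maps~$[1 - L, 0]$ into~$[-L, L]$ and~$[-L, L]$ into~$[-2L, 2L]$.
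 The claim at~$x$ then follows from Lemma~\ref{lem:flow}(a), and the claim at~$-x$ by reflection.
\end{proof}

Under retreat, the region where the density is not small eventually carries a negligible fraction of the initial weight~\eqref{eq:W}, uniformly in the initial profile.

\begin{lemma}
\label{lem:retreat}
 Under retreat, for each~$\ep > 0$ there is a bounded measurable function~$g \geq 0$ such that~$g (t) \to 0$ as~$t \to \infty$ and, for every profile~$v$ with~$W (v) < \infty$,
 \begin{equation}
 \label{eq:level}
   \sum_x \ e^x \,\ind ((\phi_t v)_x > \ep) \ \leq \ g (t) \,W (v) \quad \hbox{for all} \quad t \geq 0.
 \end{equation}
\end{lemma}

\begin{proof}
 Let~$\rho (t)$ be the solution of~\eqref{eq:mf} with~$\rho_x (0) = \min (1, e^{-x})$.
 It is nonincreasing in~$x$.
 Since~$\sigma^{-n} \rho (0) \to 0$, Lemma~\ref{lem:flow}(b) shows that
 \begin{equation}
 \label{eq:space}
   \lim_{x \to \infty} \rho_x (t) \ = \ 0 \quad \hbox{uniformly for bounded} \ t.
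 \end{equation}
 We claim that also
 \begin{equation}
 \label{eq:time}
   \lim_{t \to \infty} \rho_x (t) \ = \ 0 \quad \hbox{for each} \ x.
 \end{equation}
 For~$r < 4$, this follows from~$\rho (t) \leq \phi_t 1$, so let~$r \geq 4$.
 The profile~$\phi_{t_0} \chi$ is nonincreasing, bounded by~$u^*$ and equal to~$u_*$ at~$-1$, hence~$\phi_{t_0} \chi \leq \sigma^{-1} \chi$.
 Choose~$t_1$ with~$\phi_{t_1} 1 \leq u^*$.
 By~\eqref{eq:space}, we have~$\rho (t_1) \leq \sigma^m \chi$ for some~$m$, and iterating gives
 $$ \rho (t_1 + n t_0 + s) \ \leq \ \phi_s (\sigma^{m - n} \chi) \quad \hbox{for all integers} \ n \geq 0 \ \hbox{and all} \ s \geq 0. $$
 Given~$S > 0$, every large~$t$ can be written as~$t_1 + n t_0 + s$ with~$s \in [S, S + t_0]$.
 Since~$\sigma^{m - n} \chi \to u_*$ as~$n \to \infty$, Lemma~\ref{lem:flow}(b) yields
 $$ \limsup_{t \to \infty} \,\rho_x (t) \ \leq \ \max_{S \leq s \leq S + t_0} \phi_s u_* \ = \ \phi_S u_*. $$
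 The right-hand side vanishes as~$S \to \infty$ because~$u_* < u_-$, which proves~\eqref{eq:time}.

 By~\eqref{eq:space}, \eqref{eq:time} and monotonicity in~$x$, the edge~$\sup \{x : \rho_x (t) > \ep \}$ is bounded above and tends to~$- \infty$.
 Consequently the function
 $$ g (t) \ := \ \sum_x \ e^{x + 1} \,\ind (\rho_x (t) > \ep) $$
 is bounded and tends to zero.
 Inequality~\eqref{eq:level} is trivial for~$v = 0$.
 Otherwise, replacing~$v$ with~$\sigma v$ multiplies both sides by~$e$, so we may assume that~$e^{-1} < W (v) \leq 1$.
 Then~$v \leq \rho (0)$, so~$\phi_t v \leq \rho (t)$ and the left-hand side is at most~$g (t) / e \leq g (t) \,W (v)$.
\end{proof}


\section{Graphical representation and occupation density}
\label{sec:density}

We use Harris' construction~\cite{harris} at the level of patches.
Independently for each patch~$x$, take two independent Poisson processes of intensity~$N \,dt \,ds$: death marks in~$\R_+ \times (0, 1)$ and birth marks in~$\R_+ \times (0, r)$.
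\begin{itemize}
 \item {\bf Births}: a birth mark~$(t, s)$ adds an individual to patch~$x$ if~$s < \beta_x (U (t-))$.
 \item {\bf Deaths}: a death mark~$(t, s)$ removes an individual from patch~$x$ if~$s < U_x (t-)$.
\end{itemize}
Up to any finite time, runs of~$M$ consecutive patches without marks almost surely cut~$\Z$ into finite pieces.
The rules therefore determine a unique trajectory for every initial configuration and every restriction~$\Lambda$.
This trajectory is nondecreasing in the initial configuration and in~$\Lambda$.
Indeed, the order between two processes could only be lost at a patch where they agree.
There, a death mark acts on both in the same way, and a birth mark that acts on the smaller process also acts on the larger one.

The next lemma is our only comparison between the process and the equations.
It matters that the bound is proportional to the initial weight, however small this weight is.

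\begin{lemma}
\label{lem:density}
 There is~$C = C (a, b, M) > 0$ such that, for every~$N \geq 2$, every~$\Lambda \subset \Z$ and every deterministic~$U (0)$, the process restricted to~$\Lambda$ and the solution~$u (t) := \phi_t^{\Lambda} U (0)$ satisfy
 $$ E \,W (U (t)) + N \ \sum_x \ e^x \,E \,[(U_x (t) - u_x (t))^2] \ \leq \ e^{Ct} \,W (U (0)) \quad \hbox{for all} \quad t \geq 0. $$
\end{lemma}

\begin{proof}
 Let~$D_x := U_x - u_x$ and~$z_x := E \,[U_x + N D_x^2]$.
 Below, $\beta$ and~$F$ refer to the restricted system, and~$C_1, C_2$ depend only on~$a, b, M$.
 By~\eqref{eq:beta} and the Lipschitz continuity of~$F_x$,
 $$ \beta_x (U) \ \leq \ r \sum_{|y - x| \leq M} U_y \qquad \hbox{and} \qquad |\beta_x (U) - U_x - F_x (u)| \ \leq \ C_1 \sum_{|y - x| \leq M} \bigg(|D_y| + \frac{U_y}{N} \bigg). $$
 A jump of~$U_x$ by~$\pm 1/N$ changes~$N D_x^2$ by~$\pm 2 D_x + 1/N$.
 Hence
 \begin{align*}
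   z_x' \ & = \ E \,[\beta_x (U) - U_x] + E \,[2 N D_x \,(\beta_x (U) - U_x - F_x (u))] + E \,[\beta_x (U) + U_x] \\
          & \leq \ C_2 \sum_{|y - x| \leq M} z_y,
 \end{align*}
 where we used~$2 \,|D_x D_y| \leq D_x^2 + D_y^2$ and~$|D_x| \leq 1$.
 The truncated weights~$\omega_x := \min (e^x, n e^{-x})$ are summable and satisfy~$\omega_x \leq e^M \omega_y$ when~$|x - y| \leq M$.
 So~$Z := \sum_x \omega_x z_x$ is bounded and
 $$ Z (t) \ \leq \ W (U (0)) + C \int_0^t Z (s) \,ds \quad \hbox{with} \quad C := C_2 \,(2M + 1) \,e^M. $$
 Apply Gronwall's inequality and let~$n \to \infty$.
\end{proof}


\section{Block construction for expansion and proof of Theorem~\ref{th:expansion}}
\label{sec:expansion}

As in~\cite{FL}, survival is obtained by comparison with oriented percolation.
Let~$H$ be the set of sites~$(z, n) \in \Z \times \Z_+$ with~$z + n$ even, each of which is randomly open or closed.
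An \emph{open path} is a sequence of open sites whose steps have the form~$(z, n) \to (z \pm 1, n + 1)$.

\begin{theorem}[{\cite[Theorem 4.1]{durrett}}]
\label{th:percolation}
 For every~$k$ and~$\ep > 0$, there is~$\gamma > 0$ with the following property.
 If, for every~$j$, any~$j$ sites at mutual~$\ell^{\infty}$ distances larger than~$k$ are all closed with probability at most~$\gamma^j$, then an infinite open path starts from~$(0, 0)$ with probability at least~$1 - \ep$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:expansion}]
 Take~$L, T, \delta$ from Lemma~\ref{lem:expansion}.
 For~$(z, n) \in H$, run the process restricted to~$z + [-2L, 2L]$ from time~$nT$, starting with~$\lceil \bar u N \rceil$ individuals in each patch of~$z + [-L, L]$ and none elsewhere.
 Declare~$(z, n)$ open if, at time~$(n + 1) T$, this process has density at least~$\bar u$ throughout~$z + [-L - 1, L + 1]$.
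 This depends only on the marks at the patches of~$z + [-2L, 2L]$ during~$(nT, (n + 1) T]$.
 Thus the rows of~$H$ are independent, and so are sites at mutual distances larger than~$4L$.

 By Lemmas~\ref{lem:flow}(a) and~\ref{lem:expansion}, if~$(0, 0)$ is closed then the restricted process differs at time~$T$ from its mean-field solution by more than~$\delta$ at some patch~$|x| \leq L + 1$.
 Lemma~\ref{lem:density}, Markov's inequality and translation invariance give
 $$ P \,((z, n) \ \hbox{is closed}) \ \leq \ \frac{e^{L + 1} \,e^{CT} \,W (\ind_{[-L, L]})}{\delta^2 N} \ \longrightarrow \ 0 \quad \hbox{as} \quad N \to \infty. $$
 By Theorem~\ref{th:percolation}, the probability~$\theta_N$ of an infinite open path from~$(0, 0)$ tends to one.

 Call~$(z, n)$ \emph{occupied} if the unrestricted process has~$\xi_{nT} \geq \bar u N$ on~$z + [-L, L]$.
 By monotonicity, if~$(z, n)$ is occupied and open then both sites~$(z \pm 1, n + 1)$ are occupied.
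 Since~$\0$ is absorbing, the process with~$\xi_0 = N$ on~$[-L, L]$ avoids~$\0$ forever with probability at least~$\theta_N$.
 This proves the second assertion.

 Now start with all patches full, so that all sites of row zero are occupied.
 The rows are independent and rows of equal parity have the same law.
 The reflection~$(z, m) \mapsto (z, 2n - m)$ therefore preserves the law of the open sites in rows~$0, \ldots, 2n$, and
 \begin{align*}
   P \,(\xi_{2nT} (0) \geq \bar u N) \ & \geq \ P \,(\hbox{an open path joins row} \ 0 \ \hbox{to} \ (0, 2n)) \\
                                       & = \ P \,(\hbox{an open path joins} \ (0, 0) \ \hbox{to row} \ 2n) \ \geq \ \theta_N.
 \end{align*}
 An attractive spin system started with all locations occupied converges in law to a stationary distribution~$\nu$ \cite[Theorem~III.2.3]{liggett85}.
 Letting~$n \to \infty$, we get~$\nu (\xi (0) \geq \bar u N) \geq \theta_N$, which is positive for~$N$ large.
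 So~$\nu$ is nontrivial, as is the stationary distribution it induces for~$\xi_t$.
\end{proof}


\section{Contraction for retreat and proof of Theorem~\ref{th:retreat}}
\label{sec:retreat}

Throughout this section, we assume retreat and the process is unrestricted.
We first show that the expected weight contracts, and then deduce that the populations on the two sides of a long empty interval are unlikely ever to meet.
With~$c := 1 + r e^M$, formula~\eqref{eq:beta} gives
\begin{equation}
\label{eq:births}
  \sum_x \ e^x \,\beta_x (U) \ \leq \ \sum_y \ U_y^2 \ \sum_x \ e^x \,p (x, y) \ \leq \ c \ \sum_y \ e^y \,U_y^2 \ \leq \ c \,W (U).
\end{equation}

\begin{proposition}
\label{prop:contraction}
 There are~$\tau > 0$ and~$N_0$ such that, for all~$N \geq N_0$ and every deterministic~$U (0)$ of finite weight,
 $$ E \,W (U (\tau)) \ \leq \ W (U (0)) / 2. $$
\end{proposition}

\begin{proof}
 Let~$\ep := 1 / (4c)$, let~$g$ be given by Lemma~\ref{lem:retreat}, and let~$u (t) := \phi_t U (0)$.
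 At all times,
 \begin{equation}
 \label{eq:square}
   U_x^2 \ \leq \ 2 \ep \,U_x + \ind (u_x > \ep) + 4 \,(U_x - u_x)^2.
 \end{equation}
 Indeed, the first term suffices if~$U_x \leq 2 \ep$, the second if~$u_x > \ep$, and otherwise~$U_x - u_x \geq U_x / 2$.

 The function~$f (t) := E \,W (U (t))$ is locally bounded by Lemma~\ref{lem:density}.
 In view of~\eqref{eq:births}, we may therefore sum the identities~$E \,U_x (t) = U_x (0) + \int_0^t E \,[\beta_x (U (s)) - U_x (s)] \,ds$ with weights~$e^x$.
 This shows that~$f$ is locally absolutely continuous and that, for almost every~$t$,
 $$ f' (t) \ \leq \ - f (t) + c \ \sum_x \ e^x \,E \,[U_x (t)^2] \ \leq \ - \frac{f (t)}{2} + c \,\bigg(g (t) + \frac{4 \,e^{Ct}}{N} \bigg) f (0). $$
 In the second inequality, we applied~\eqref{eq:square} and bounded its last two terms by Lemmas~\ref{lem:retreat} and~\ref{lem:density} respectively.
 Integrating, we obtain
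 $$ f (\tau) \ \leq \ \bigg(e^{- \tau / 2} + c \int_0^{\tau} e^{- (\tau - t) / 2} \,g (t) \,dt + \frac{4 c \,\tau \,e^{C \tau}}{N} \bigg) f (0). $$
 Since~$g$ is bounded and tends to zero, we can fix~$\tau$ so that the first two terms in the parentheses add up to at most~$1/4$.
 We then choose~$N_0$ so that the third is at most~$1/4$ for~$N \geq N_0$.
\end{proof}

From now on, fix~$N \geq N_0$.
The proposition, Lemma~\ref{lem:density} and the Markov property imply that~$E \,W (U (n \tau + s)) \leq 2^{-n} \,e^{C \tau} \,W (U (0))$ for~$0 \leq s \leq \tau$.
Hence
\begin{equation}
\label{eq:total}
  \int_0^{\infty} E \,W (U (t)) \,dt \ \leq \ K \,W (U (0)) \quad \hbox{where} \quad K := 2 \tau e^{C \tau}.
\end{equation}
Let~$A$ be the event that each patch is empty from some time on.

\begin{lemma}
\label{lem:gap}
 If~$k \geq M$ and~$\xi_0$ vanishes on~$2k + 1$ consecutive patches, then
 $$ P \,(A) \ \geq \ 1 - 2 c K N e^{M - k}. $$
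\end{lemma}

\begin{proof}
 By translation invariance, assume that~$\xi_0$ vanishes on~$[-k, k]$.
 Let~$\xi^-_t$ and~$\xi^+_t$ be built from the same marks as~$\xi_t$, starting from the parts of~$\xi_0$ to the left and to the right of this interval.
 The density~$U^-$ of~$\xi^-$ has initial weight at most~$\sum_{x < -k} e^x \leq e^{-k}$.
 Let~$n_x$ be the total number of births that ever occur at patch~$x$ in~$\xi^-$.
 By~\eqref{eq:births} and~\eqref{eq:total},
 $$ \sum_x \ e^x \,E \,[n_x] \ = \ N \int_0^{\infty} \sum_x \ e^x \,E \,[\beta_x (U^- (t))] \,dt \ \leq \ c K N e^{-k}. $$
 This has two consequences.
 First, each~$n_x$ is almost surely finite.
 As individuals die at rate one, each patch is empty in~$\xi^-$ from some time on.
 Second, $\xi^-$ ever occupies a patch~$x \geq -M$ with probability at most~$\sum_{x \geq -M} E \,[n_x] \leq c K N e^{M - k}$.
 The mirror statements hold for~$\xi^+$.

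 Thus, with probability at least~$1 - 2 c K N e^{M - k}$, the population~$\xi^-$ stays in~$(- \infty, -M)$ and the population~$\xi^+$ stays in~$(M, \infty)$ forever.
 The effect of a mark at~$x$ depends only on the patches in~$[x - M, x + M]$, and this interval meets at most one of the two half-lines.
 On this event, $\xi^- + \xi^+$ therefore obeys the rules of the graphical representation.
 By uniqueness it equals~$\xi$ at all times, so~$A$ occurs almost surely on this event.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:retreat}]
 Whatever the initial configuration, a patch is empty at time one if by then it has received no birth mark and at least~$N$ death marks~$(t, s)$ with~$s < 1/N$.
 These events are independent across patches and have the same positive probability.
 So, for every~$k \geq M$, the configuration~$\xi_1$ almost surely vanishes on some~$2k + 1$ consecutive patches.
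 The Markov property at time one and Lemma~\ref{lem:gap} give~$P \,(A) \geq 1 - 2 c K N e^{M - k}$.
 Letting~$k \to \infty$ with~$N$ fixed, we conclude that~$P \,(A) = 1$.
\end{proof}


\end{document}
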